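\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bulk}{\mathrm{bulk}}
\newcommand{\surface}{\mathrm{surface}}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dfc}{def}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}

\title[The energy of measure structured deformations]{The energy of measure structured deformations:\\ an elementary proof}
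\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Kr\"omer, Kru\v{z}\'ik, Morandotti, and Zappale that represents the relaxed energy of a measure structured deformation as an integral. The lower bound is obtained by averaging one inequality over the translates of a cube. The resulting error involves only the off-diagonal entries of the derivative, so the singular value decomposition removes it. The bulk, jump, Cantor, and remaining singular parts are treated together, without blow-up, without the rank-one theorem, and without any earlier relaxation or lower semicontinuity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A solid can reach a given macroscopic shape by stretching smoothly, by slipping and opening along many small surfaces, or by a mixture of the two. The \emph{structured deformations} of Del Piero and Owen \cite{DPO} distinguish these mechanisms. The macroscopic deformation $g\colon\Omega\to\R{d}$ of a body $\Omega\subset\R{N}$ is accompanied by a matrix field~$G$, which records the part of the deformation gradient that is due to smooth changes at the small scale.

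Choksi and Fonseca \cite{CF} attached an energy to such a pair. They started from
\begin{equation}\label{defE}
E(u;U)\coloneqq\int_U W(\nabla u)\,\de x+\int_{U\cap S_u}\psi([u],\nu_u)\,\de\cH^{N-1},\qquad u\in SBV(\Omega;\R{d}),
\end{equation}
and looked for the least limit $I(g,G;\Omega)$ of $E(u_n;\Omega)$ along sequences such that
\begin{equation}\label{conv}
u_n\wsto g\quad\text{in }BV(\Omega;\R{d}),\qquad \nabla u_n\,\cL^N\wsto G\quad\text{in }\cM(\Omega;\R{d\times N}).
\end{equation}
They found an integral formula for~$I$ when $g\in SBV$ and $G\in L^1$. For energies of linear growth, however, the limits in \eqref{conv} fill the whole space
\[
mSD\coloneqq BV(\Omega;\R{d})\times\cM(\Omega;\R{d\times N})
\]
of \emph{measure structured deformations}. Kr\"omer, Kru\v{z}\'ik, Morandotti, and Zappale introduced this space and represented~$I$ on all of it \cite[Theorem~2.4]{KKMZ}, in terms of one density~$H$ and its recession function~$H^\infty$. Their result is Theorem~\ref{thm:main} below.

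The proof in \cite{KKMZ} rests on several substantial theorems. Both bounds use the representation theorem of \cite{CF}, which is proved by blow-up. The upper bound also uses the Reshetnyak-type continuity theorem of \cite{KR}. For the lower bound, $H$ is shown to be quasiconvex-convex, and the lower semicontinuity theorem of \cite{ADR} is applied; that theorem depends on the structure of $\mathcal A$-free measures \cite{DPR} and on the convexity theorem of \cite{KK}. Later work on structured deformations \cite{FMZ,DF,DZ} follows the global method for relaxation \cite{BFM}, which also proceeds by blow-up. It is indicated in \cite{DZ} that the results of \cite{KKMZ} can be recovered along that route.

In this paper we prove Theorem~\ref{thm:main}, under its original hypotheses, from the basic properties of $BV$ functions listed in Section~\ref{sec:setting}. The main point is the lower bound, which has three steps.
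\begin{enumerate}
\item Any $SBV$ function on a cube, repeated periodically, yields competitors for~$H$. The price is a \emph{periodicity defect}, which measures the mismatch between opposite faces (Lemma~\ref{lem:cell}).
\item Averaged over the translates of the cube, the defect of~$g$ is bounded by mixed second differences. Since differences commute, these are controlled by the \emph{off-diagonal} entries of~$Dg$ (Lemma~\ref{lem:defect}). Here we use the axes of the cube in~$\R{N}$ and any orthonormal basis in~$\R{d}$.
\item The lower bound therefore holds as an inequality between measures, up to the off-diagonal part of~$Dg$, for every pair of orthonormal bases. Every matrix is diagonal in some such pair, so the error can be removed point by point.
\end{enumerate}
The first step also yields the relation between the surface and Cantor densities (Proposition~\ref{prop:densities}). For the upper bound we mollify and then fill a grid with almost optimal cells.

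Several ingredients have a history. Periodic repetition of a cell is used at singular points by Ambrosio and Dal Maso \cite{ADM} and by Fonseca and M\"uller \cite{FM}, after a blow-up and an application of Alberti's rank-one theorem \cite{Alberti}. The work closest to our second step is that of Rindler \cite{Rindler}. He replaced Alberti's theorem by a rigidity lemma, which classifies the blow-up limits according to the rank of the polar of~$Dg$ and which also comes from the commutation of derivatives. Lemma~\ref{lem:defect} is a quantitative substitute for that lemma and applies to~$g$ itself. Averaging over translates and filling a grid with cells are standard devices. The statements of Propositions~\ref{prop:densities} and~\ref{prop:J}, and the reduction of the upper bound to regular pairs by mollification, come from \cite{KKMZ}. Lemma~\ref{lem:conv} is an elementary instance of Reshetnyak-type continuity, cf.~\cite{KR}. All of these are proved here. To our knowledge, the off-diagonal estimate and its combination with the singular value decomposition are new.

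\section{Setting and the representation of the energy in $mSD$}\label{sec:setting}

Our notation for $BV$ functions is that of \cite{AFP}. We write $|U|\coloneqq\cL^N(U)$, and $C$ denotes a constant that may change from line to line. Weak$^*$ convergence of finite measures on~$\Omega$ is tested with functions in $C_0(\Omega)$. The convergence $u_n\wsto g$ in $BV$ means that $u_n\to g$ in $L^1$ and $Du_n\wsto Dg$.

The densities $W\colon\R{d\times N}\to[0,+\infty)$ and $\psi\colon\R{d}\times\Sph\to[0,+\infty)$ are continuous, and we put $W^\infty(A)\coloneqq\limsup_{t\to+\infty}W(tA)/t$. As in \cite{KKMZ}, we assume that there are positive constants $c_W,C_W,c,c_\psi,C_\psi$ and $\alpha\in(0,1)$ such that, for all values of the variables and all $t>0$,
\begin{align}
&c_W|A|\leq W(A)\leq C_W(1+|A|);\label{W1}\tag{$W$:1}\\
&W\text{ is Lipschitz on }\R{d\times N};\label{W2}\tag{$W$:2}\\
&|W^\infty(A)-W(tA)/t|\leq c\,|A|^{1-\alpha}t^{-\alpha}\quad\text{if }t|A|\geq1;\label{W3}\tag{$W$:3}\\
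&c_\psi|\lambda|\leq\psi(\lambda,\nu)\leq C_\psi|\lambda|;\label{psi1}\tag{$\psi$:1}\\
&\psi(t\lambda,\nu)=t\psi(\lambda,\nu),\qquad\psi(-\lambda,-\nu)=\psi(\lambda,\nu);\label{psi2}\tag{$\psi$:2}\\
&\psi(\lambda_1+\lambda_2,\nu)\leq\psi(\lambda_1,\nu)+\psi(\lambda_2,\nu).\label{psi3}\tag{$\psi$:3}
\end{align}
We regard $E(u;\cdot)$ in \eqref{defE} as a measure, and we denote by $E^\infty$ the same energy with $W^\infty$ in place of~$W$. The relaxed energy of $(g,G)\in mSD$ is
\[
I(g,G;\Omega)\coloneqq\inf\Big\{\liminf_{n\to\infty}E(u_n;\Omega):\{u_n\}\subset SBV(\Omega;\R{d})\text{ satisfies \eqref{conv}}\Big\}.
\]

Let $Q\coloneqq(-\frac12,\frac12)^N$, and let $Q_\nu$ be a rotation of~$Q$ with two faces orthogonal to~$\nu$. Let $s_{\lambda,\nu}$ equal~$\lambda$ on $\{x\cdot\nu>0\}$ and~$0$ elsewhere. The classes of competitors are
\begin{align*}
\cC^{\bulk}(A,B;Q)&\coloneqq\Big\{u\in SBV(Q;\R{d}):u=Ax\text{ on }\partial Q,\ \int_Q\nabla u\,\de x=B\Big\},\\
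\cC^{\surface}(\lambda,\Lambda;Q_\nu)&\coloneqq\Big\{u\in SBV(Q_\nu;\R{d}):u=s_{\lambda,\nu}\text{ on }\partial Q_\nu,\ \int_{Q_\nu}\nabla u\,\de x=\Lambda\Big\},
\end{align*}
and the relaxed densities are
\begin{align*}
H(A,B)&\coloneqq\inf\{E(u;Q):u\in\cC^{\bulk}(A,B;Q)\},\\
h^j(\lambda,\Lambda,\nu)&\coloneqq\inf\{E^\infty(u;Q_\nu):u\in\cC^{\surface}(\lambda,\Lambda;Q_\nu)\},\\
h^c(A,B)&\coloneqq\inf\{E^\infty(u;Q):u\in\cC^{\bulk}(A,B;Q)\}.
\end{align*}
Given $(g,G)\in mSD$, write
\[
Dg=\nabla g\,\cL^N+D^jg+D^cg,\qquad G=G^a\cL^N+G^j_g+G^c_g+G^s_g,
\]
where $D^jg=[g]\otimes\nu_g\,\cH^{N-1}\res S_g$, $G^j_g\ll|D^jg|$, $G^c_g\ll|D^cg|$, and $G^s_g\perp\cL^N+|Dg|$. Define
\begin{equation}\label{defJ}
\begin{split}
J(g,G;\Omega)\coloneqq{}&\int_\Omega H(\nabla g,G^a)\,\de x+\int_{\Omega\cap S_g}h^j\Big([g],\frac{\de G^j_g}{\de(\cH^{N-1}\res S_g)},\nu_g\Big)\,\de\cH^{N-1}\\
&+\int_\Omega h^c\Big(\frac{\de D^cg}{\de|D^cg|},\frac{\de G^c_g}{\de|D^cg|}\Big)\,\de|D^cg|+\int_\Omega h^c\Big(0,\frac{\de G^s_g}{\de|G^s_g|}\Big)\,\de|G^s_g|.
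\end{split}
\end{equation}

\begin{theorem}[integral representation, {\cite[Theorem~2.4]{KKMZ}}]\label{thm:main}
If $\Omega\subset\R{N}$ is a bounded Lipschitz domain and $W$, $\psi$ satisfy \eqref{W1}--\eqref{W3} and \eqref{psi1}--\eqref{psi3}, then
\[
I(g,G;\Omega)=J(g,G;\Omega)\qquad\text{for every }(g,G)\in mSD.
\]
\end{theorem}

Apart from elementary measure theory and the decomposition of~$Dg$, the proof uses the following standard facts, see \cite[Chapter~3]{AFP}.
\begin{itemize}
\item[(a)] \emph{Traces.} A $BV$ function~$u$ on a cube~$P$ has a trace in $L^1(\partial P)$, given by its one-sided Lebesgue limits, and $Du(P)=\int_{\partial P}u\otimes n\,\de\cH^{N-1}$, where $n$ is the outer normal. If the trace vanishes, then $\|u\|_{L^1(P)}\leq C(P)|Du|(P)$. Gluing $SBV$ functions along finitely many flat faces gives an $SBV$ function, whose jump on these faces is the difference of the traces.
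\item[(b)] \emph{Translations.} Put $\Delta_hv(x)\coloneqq v(x+h)-v(x)$. If $U,V$ are bounded open sets, $v\in BV(V)$, $e\in\Sph$, and $\overline U+se\subset V$ for all~$s$ between~$0$ and~$t$, then $\int_U|\Delta_{te}v|\,\de x\leq|t|\,|D_ev|(V)$.
\item[(c)] \emph{Extension.} Every $g\in BV(\Omega;\R{d})$ has an extension in $BV(\R{N};\R{d})$ with $|Dg|(\partial\Omega)=0$.
\end{itemize}

We also record three properties of the energy. Let $L\coloneqq\max\{\operatorname{Lip}W,C_\psi\}$. For $SBV$ functions $u,w$ and $t>0$,
\begin{subequations}\label{basic}
\begin{gather}
E(u+w;U)\leq E(u;U)+L|Dw|(U),\label{Elip}\\
|Du|(U)\leq C\,E(u;U),\label{Ecoer}\\
E\big(t\,u(\cdot/t);tU\big)=t^NE(u;U).\label{Escale}
\end{gather}
\end{subequations}
The first follows from \eqref{W2}, \eqref{psi1}, and \eqref{psi3}, because we may take $\nu_u=\nu_w$ at $\cH^{N-1}$-a.e.\ point of $S_u\cap S_w$. The second follows from \eqref{W1} and \eqref{psi1}, and the third from \eqref{psi2}. Since $W^\infty$ inherits \eqref{W1} and \eqref{W2} with the same constants, \eqref{basic} also holds for~$E^\infty$.

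\section{Auxiliary results}\label{sec:aux}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. We first study the cell problems, then write~$J$ as a function of the measure $(Dg,G)$, and finally prove the off-diagonal estimate.

\subsection{Periodic extension and the relaxed energy densities}

\begin{lemma}\label{lem:lip}
The functions $H$, $h^c$, and $h^j(\lambda,\cdot,\nu)$ are finite and Lipschitz.
\end{lemma}
\begin{proof}
The function $w(x)\coloneqq A'x+2^N\chi_{\frac12Q}(x)(B'-A')x$ belongs to $\cC^{\bulk}(A',B';Q)$, and $|Dw|(Q)\leq C(|A'|+|B'|)$. Adding~$w$ maps $\cC^{\bulk}(A,B;Q)$ into $\cC^{\bulk}(A+A',B+B';Q)$. Hence \eqref{Elip} gives the claim for~$H$ and~$h^c$. For~$h^j$, take $A'=0$, replace~$Q$ by~$Q_\nu$, and note that $s_{\lambda,\nu}\in\cC^{\surface}(\lambda,0;Q_\nu)$.
\end{proof}

Let $P$ be an open cube with edges $re_1,\dots,re_N$, where $r>0$ and $(e_i)$ is any orthonormal basis. Let $F_i$ and $F_i+re_i$ be its two faces orthogonal to~$e_i$. The \emph{periodicity defect} of $u\in BV(P;\R{d})$ is defined in terms of its trace by
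\begin{equation}\label{defdef}
\dfc(u;P)\coloneqq\sum_{i=1}^N\int_{F_i}\fint_{F_i}|\Delta_{re_i}u(y)-\Delta_{re_i}u(z)|\,\de\cH^{N-1}(z)\,\de\cH^{N-1}(y).
\end{equation}
It is a seminorm in~$u$, bounded by $2\|u\|_{L^1(\partial P)}$.

\begin{lemma}[periodic extension]\label{lem:cell}
Let $u\in SBV(P;\R{d})$, $A\coloneqq Du(P)/|P|$, and $B\coloneqq\fint_P\nabla u\,\de x$. For every open rectangular box~$R$, of any orientation, there are $u_k\in SBV(R;\R{d})$ with $u_k=Ax$ on~$\partial R$ such that
\begin{equation}\label{tiling}
\fint_R\nabla u_k\,\de x\to B,\qquad\limsup_{k\to\infty}\frac{E(u_k;R)}{|R|}\leq\frac{E(u;P)+L\dfc(u;P)}{|P|}.
\end{equation}
In particular,
\begin{equation}\label{cell}
H\Big(\frac{Du(P)}{|P|},\fint_P\nabla u\,\de x\Big)\leq\frac{E(u;P)+L\dfc(u;P)}{|P|}.
\end{equation}
Both statements remain true with $E^\infty$ and $h^c$ in place of $E$ and~$H$.
\end{lemma}
\begin{proof}
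Put $w(x)\coloneqq u(x)-Ax$. By~(a), the mean of $\Delta_{re_i}u$ over~$F_i$ is $rAe_i$. Therefore
\begin{equation}\label{mismatch}
\sum_{i=1}^N\int_{F_i}|\Delta_{re_i}w|\,\de\cH^{N-1}\leq\dfc(u;P).
\end{equation}
Extend~$w$ periodically to~$\R{N}$. The periodicity cells of $x\mapsto w(kx)$ are translates of $\frac1kP$. Select the cells whose closure lies in~$R$, and let $n_k$ be their number and $R_k$ their union. Then $n_kk^{-N}|P|=|R_k|\to|R|$. Define
\[
u_k(x)\coloneqq Ax+\tfrac1k\chi_{R_k}(x)\,w(kx).
\]
On each selected cell, $u_k$ is a rescaled copy of~$u$ plus a constant. By \eqref{Escale}, the cell contributes $k^{-N}E(u;P)$ to the energy, and it contributes $k^{-N}|P|B$ to $\int_R\nabla u_k\,\de x$. Outside~$R_k$ we have $\nabla u_k=A$, on a set whose volume tends to zero.

It remains to count the jumps on the faces. For each~$i$, at most $n_k$ faces orthogonal to~$e_i$ separate two selected cells, and each costs at most $Lk^{-N}\int_{F_i}|\Delta_{re_i}w|\,\de\cH^{N-1}$. The other faces of the selected cells lie within distance $O(1/k)$ of~$\partial R$. There are $O(k^{N-1})$ of them, and each costs at most $Lk^{-N}\|w\|_{L^1(\partial P)}$. Summing and using \eqref{mismatch}, we get \eqref{tiling}.

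Taking $R=Q$ and using the continuity of~$H$ gives \eqref{cell}. The proof for $E^\infty$ and $h^c$ is the same.
\end{proof}

\begin{proposition}\label{prop:densities}
The limit $H^\infty(A,B)\coloneqq\lim_{t\to+\infty}H(tA,tB)/t$ exists, locally uniformly in $(A,B)$, and
\[
H^\infty=h^c,\qquad h^j(\lambda,\Lambda,\nu)=h^c(\lambda\otimes\nu,\Lambda).
\]
\end{proposition}
\begin{proof}
Let $\eta\in(0,1)$. By \eqref{W1} and by \eqref{W3} with $t=1$, there is $C_\eta$ such that $|W-W^\infty|\leq\eta W^\infty+C_\eta$. Since $H$ and $h^c$ are infima over the same class,
\[
(1-\eta)h^c-C_\eta\leq H\leq(1+\eta)h^c+C_\eta.
\]
Moreover, $h^c$ is positively $1$-homogeneous, because $E^\infty(tu;Q)=tE^\infty(u;Q)$. Hence $H(tA,tB)/t\to h^c(A,B)$ locally uniformly.

If $u\in\cC^{\surface}(\lambda,\Lambda;Q_\nu)$, its traces on opposite faces of~$Q_\nu$ differ by~$\lambda$ in the direction~$\nu$ and by~$0$ in the other directions. Thus $\dfc(u;Q_\nu)=0$ and $Du(Q_\nu)=\lambda\otimes\nu$. Lemma~\ref{lem:cell} gives $h^c(\lambda\otimes\nu,\Lambda)\leq E^\infty(u;Q_\nu)$, and so $h^c(\lambda\otimes\nu,\Lambda)\leq h^j(\lambda,\Lambda,\nu)$.

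Conversely, let $u\in\cC^{\bulk}(\lambda\otimes\nu,\Lambda;Q)$, so that $\dfc(u;Q)=0$ and $Du(Q)=\lambda\otimes\nu$. For $\eps\in(0,\frac12)$, let $u_k$ be given by Lemma~\ref{lem:cell}, for~$E^\infty$, on the slab
\[
R\coloneqq\{x\in(1-\eps)Q_\nu:|x\cdot\nu|<\eps/2\},\qquad|R|=\eps(1-\eps)^{N-1}.
\]
Set $v_k\coloneqq\lambda/2+u_k/\eps$ in~$R$ and $v_k\coloneqq s_{\lambda,\nu}$ in $Q_\nu\setminus R$. The traces match on the two faces of~$R$ orthogonal to~$\nu$. The jumps of~$v_k$ outside the open set~$R$ therefore have size at most~$|\lambda|$ and lie on a set of area at most~$C\eps$. By \eqref{tiling},
\[
\int_{Q_\nu}\nabla v_k\,\de x\to(1-\eps)^{N-1}\Lambda,\qquad\limsup_{k\to\infty}E^\infty(v_k;Q_\nu)\leq E^\infty(u;Q)+C\eps|\lambda|.
\]
Since $v_k=s_{\lambda,\nu}$ on $\partial Q_\nu$ and $h^j(\lambda,\cdot,\nu)$ is continuous, letting $k\to\infty$ and then $\eps\to0$ gives $h^j(\lambda,\Lambda,\nu)\leq E^\infty(u;Q)$. We conclude by taking the infimum over~$u$.
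\end{proof}

\subsection{Nonlinear transformation of measures and convolution}

\begin{defin}[cf.~\cite{GS}]\label{def:Hmu}
Let $\mu=a\cL^N+b\,\theta$ be a finite measure with values in $\R{d\times N}\times\R{d\times N}$, where $\theta\geq0$ is $\sigma$-finite and singular with respect to~$\cL^N$. We define the nonnegative measure
\[
H[\mu]\coloneqq H(a)\,\cL^N+H^\infty(b)\,\theta.
\]
By the homogeneity of~$H^\infty$, it does not depend on the choice of~$\theta$.
\end{defin}

\begin{proposition}\label{prop:J}
If $(g,G)\in mSD$ and $\mu\coloneqq(Dg,G)$, then $J(g,G;\Omega)=H[\mu](\Omega)$.
\end{proposition}
\begin{proof}
The singular part of~$\mu$ is the sum of the mutually singular measures $(D^jg,G^j_g)$, $(D^cg,G^c_g)$, and $(0,G^s_g)$. Take $\theta=\cH^{N-1}\res S_g+|D^cg|+|G^s_g|$ in Definition~\ref{def:Hmu}. By Proposition~\ref{prop:densities}, the resulting four terms are those of \eqref{defJ}.
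\end{proof}

\begin{lemma}[convolution]\label{lem:conv}
Let $\rho\geq0$ be a bounded Borel function with compact support and integral~$1$, and let $\rho_r\coloneqq r^{-N}\rho(\cdot/r)$. For every $\mu\in\cM(\R{N};\R{d\times N}\times\R{d\times N})$ and every bounded open set~$U$,
\[
H[\mu](U)\leq\liminf_{r\to0}\int_UH(\rho_r*\mu)\,\de x\leq\limsup_{r\to0}\int_UH(\rho_r*\mu)\,\de x\leq H[\mu](\overline U).
\]
\end{lemma}
\begin{proof}
By Fubini's theorem, these inequalities hold with $\rho_r*H[\mu]$ in place of $H(\rho_r*\mu)$. It is thus enough to show that
\begin{equation}\label{commute}
\|H(\rho_r*\mu)-\rho_r*H[\mu]\|_{L^1(\R{N})}\to0.
\end{equation}
Let $\ell$ be a Lipschitz constant of~$H$, and hence of~$H^\infty$. Replacing $\mu$ by $\mu'$ changes the norm in \eqref{commute} by at most $2\ell|\mu-\mu'|(\R{N})$. By density, we may therefore assume that $\mu=a\cL^N+b\,\theta$, with $a,b$ continuous and compactly supported and $\theta\geq0$ finite and singular.

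The functions $\theta_r\coloneqq\rho_r*\theta$ have integral $\theta(\R{N})$, and they tend to~$0$ a.e.\ because $\theta$ is singular. By uniform continuity,
\[
\rho_r*\mu=a+\theta_rb+o(1),\qquad\rho_r*H[\mu]=H(a)+\theta_rH^\infty(b)+o(1),
\]
with errors measured in $L^1(\R{N})$. Given $\eta>0$, there is $T>0$ such that, at every point of~$\R{N}$,
\[
|H(a+tb)-H(a)-tH^\infty(b)|\leq\eta t+2\ell|b|\min\{t,T\}\qquad\text{for all }t\geq0.
\]
Indeed, the left-hand side never exceeds $2\ell|b|t$, and it is at most $\eta t$ for large~$t$ by Proposition~\ref{prop:densities}, since $a$ and $b$ are bounded. Put $t=\theta_r$ and integrate. By dominated convergence, the upper limit of the norm in \eqref{commute} is at most $\eta\,\theta(\R{N})$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The average of the periodicity defect}\label{sec:defect}

Fix orthonormal bases $e=(e_1,\dots,e_N)$ of~$\R{N}$ and $f=(f_1,\dots,f_d)$ of~$\R{d}$, and let $P_r\coloneqq\{\sum_it_ie_i:0<t_i<r\}$. For $g\in BV(\Omega;\R{d})$, put $g_m\coloneqq f_m\cdot g$. The size of the off-diagonal part of~$Dg$ is the measure
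\[
\tau_{e,f}\coloneqq\sum_{m\neq i}|D_{e_i}g_m|,
\]
where the sum runs over $1\leq m\leq d$ and $1\leq i\leq N$.

\begin{lemma}[off-diagonal estimate]\label{lem:defect}
Let $U$ and $V\subset\Omega$ be open sets with $\overline U+\overline{P_r}\subset V$. Then, for every $g\in BV(\Omega;\R{d})$,
\begin{subequations}
\begin{align}
\int_U\dfc(g;x+P_r)\,\de x&\leq4Nr^{N-1}\|g\|_{L^1(V)},\label{defL1}\\
\int_U\dfc(g;x+P_r)\,\de x&\leq2N^2r^N\,\tau_{e,f}(V).\label{defoff}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Fix a Borel representative of~$g$. By Fubini's theorem, for a.e.\ $x\in U$, $\cH^{N-1}$-almost every point of $x+\partial P_r$ is a Lebesgue point of~$g$. For such~$x$, the traces in $\dfc(g;x+P_r)$ are the values of~$g$. Integrating the bound $\dfc(g;x+P_r)\leq2\|g\|_{L^1(x+\partial P_r)}$ gives \eqref{defL1}.

Let $F_i$ be the faces of~$P_r$ as in \eqref{defdef}. By Fubini's theorem again, \eqref{defoff} follows if
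\begin{equation}\label{second}
\int_U|\Delta_{re_i}g(x+y)-\Delta_{re_i}g(x+z)|\,\de x\leq2Nr\,\tau_{e,f}(V)\qquad\text{for all $i$ and all }y,z\in F_i.
\end{equation}
We can pass from~$z$ to~$y$ inside~$F_i$ by changing one coordinate at a time. It therefore suffices to bound the integral in \eqref{second} by $2r\,\tau_{e,f}(V)$ when $y=z+te_j$, with $j\neq i$ and $|t|\leq r$. In this case the $m$-th component of the difference can be written in two ways:
\[
\Delta_{re_i}g_m(x+z+te_j)-\Delta_{re_i}g_m(x+z)=\Delta_{te_j}g_m(x+z+re_i)-\Delta_{te_j}g_m(x+z).
\]
If $m\neq i$, we apply~(b) to the two terms on the left and bound the $L^1(U)$ norm by $2r|D_{e_i}g_m|(V)$. If $m=i$, then $m\neq j$, and we apply~(b) on the right to get the bound $2r|D_{e_j}g_m|(V)$. Only off-diagonal entries occur, so the sum over~$m$ is at most $2r\,\tau_{e,f}(V)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

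Let $(g,G)\in mSD$ and $\mu\coloneqq(Dg,G)$. By Proposition~\ref{prop:J}, the theorem asserts that $I(g,G;\Omega)=H[\mu](\Omega)$.

\subsection{Upper bound}

\begin{proof}[Proof of $I\leq J$]
{\bf Step 1: Smooth pairs.} Suppose that $g$ and $G$ are smooth on~$\R{N}$. We claim that for every $\eps>0$ there is $u\in SBV(\Omega;\R{d})$ such that
\begin{equation}\label{smooth}
\begin{gathered}
E(u;\Omega)\leq\int_\Omega H(\nabla g,G)\,\de x+\eps,\qquad\|u-g\|_{L^1(\Omega)}\leq\eps,\\
\Big|\int_\Omega\varphi\,(\nabla u-G)\,\de x\Big|\leq\eps\|\varphi\|_{C^1}\quad\text{for all }\varphi\in C^1_c(\Omega).
\end{gathered}
\end{equation}
For $r\in(0,1)$, consider the cubes $z+rQ$, $z\in r\mathbb Z^N$, that meet~$\Omega$. For each of them choose
\[
v_z\in\cC^{\bulk}(\nabla g(z),G(z);Q)\quad\text{with}\quad E(v_z;Q)\leq H(\nabla g(z),G(z))+r.
\]
The functions $w_z(y)\coloneqq v_z(y)-\nabla g(z)y$ have zero trace. By \eqref{Ecoer} and~(a), they are bounded in $BV(Q;\R{d})$, uniformly in~$z$ and~$r$. Define
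\[
u(x)\coloneqq g(x)+r\,w_z\Big(\frac{x-z}{r}\Big)\qquad\text{for }x\in z+rQ.
\]
This function does not jump across the faces of the grid, and $\|u-g\|_{L^1(\Omega)}\leq Cr$. On $z+rQ$ it differs from $r\,v_z((x-z)/r)$ by a smooth function with gradient $O(r)$. Hence, by \eqref{basic},
\begin{gather*}
E(u;z+rQ)\leq r^N\big(H(\nabla g(z),G(z))+Cr\big),\\
\Big|\int_{z+rQ}(\nabla u-G)\,\de x\Big|\leq Cr^{N+1},\qquad\int_{z+rQ}|\nabla u-G|\,\de x\leq Cr^N.
\end{gather*}
Summing the first line over~$z$ bounds $E(u;\Omega)$ by $Cr$ plus a Riemann sum. This sum tends to $\int_\Omega H(\nabla g,G)\,\de x$, since $H$ is continuous and $|\partial\Omega|=0$. Writing $\varphi=\varphi(z)+(\varphi-\varphi(z))$ on each cube, we get from the second line that $|\int_\Omega\varphi\,(\nabla u-G)\,\de x|\leq Cr\|\varphi\|_{C^1}$. Thus \eqref{smooth} holds for small~$r$.

{\bf Step 2: General pairs.} Extend~$g$ to~$\R{N}$ by~(c), and extend~$G$ by zero. Then $H[\mu](\partial\Omega)=0$. Let $\rho$ be a smooth mollifier, and let $u_n$ satisfy \eqref{smooth} for the pair $(\rho_{1/n}*g,\rho_{1/n}*G)$ and $\eps=1/n$. By Lemma~\ref{lem:conv},
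\[
\limsup_{n\to\infty}E(u_n;\Omega)\leq\limsup_{n\to\infty}\int_\Omega H(\rho_{1/n}*\mu)\,\de x\leq H[\mu](\overline\Omega)=H[\mu](\Omega).
\]
In particular, $|Du_n|(\Omega)$ is bounded, by \eqref{Ecoer}. Moreover, $u_n\to g$ in $L^1(\Omega;\R{d})$ and $\nabla u_n\to G$ in the sense of distributions on~$\Omega$. Together these facts give \eqref{conv}, so $I(g,G;\Omega)\leq H[\mu](\Omega)$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of $I\geq J$]
Let $\{u_n\}\subset SBV(\Omega;\R{d})$ satisfy \eqref{conv}. Passing to a subsequence, we may assume that the lower limit of $E(u_n;\Omega)$ is a finite limit and that $E(u_n;\cdot)\wsto\sigma$ in $\cM(\Omega)$. Since $\sigma(\Omega)\leq\lim_nE(u_n;\Omega)$, it suffices to prove that $H[\mu]\leq\sigma$ on~$\Omega$. The measures $\mu_n\coloneqq(Du_n,\nabla u_n\,\cL^N)$ satisfy $\mu_n\wsto\mu$ and, by \eqref{Ecoer}, $|\mu_n|\leq C\,E(u_n;\cdot)$.

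{\bf Step 1: The inequality on a cube.} Fix bases $e,f$ and let $P_r$ be as in Section~\ref{sec:defect}. Fix open sets $U\subset\subset V\subset\Omega$, and take $r$ so small that $\overline U+\overline{P_r}\subset V$. By Fubini's theorem, $\sigma(x+\partial P_r)=0$ for a.e.\ $x\in U$. For such~$x$, no weak$^*$ limit point of $|\mu_n|$ charges $x+\partial P_r$ either, and therefore (see \cite[Proposition~1.62]{AFP})
\[
E(u_n;x+P_r)\to\sigma(x+P_r),\qquad\mu_n(x+P_r)\to\mu(x+P_r).
\]
By \eqref{defL1} applied to $u_n-g$, there is a subsequence along which $\dfc(u_n;x+P_r)\to\dfc(g;x+P_r)$ for a.e.\ $x\in U$. We apply \eqref{cell} to~$u_n$ on $x+P_r$ and let $n\to\infty$. Since $H$ is continuous,
\begin{equation}\label{limitcell}
H\Big(\frac{\mu(x+P_r)}{r^N}\Big)\leq\frac{\sigma(x+P_r)}{r^N}+L\,\frac{\dfc(g;x+P_r)}{r^N}\qquad\text{for a.e.\ }x\in U.
\end{equation}

{\bf Step 2: Averaging.} The left-hand side of \eqref{limitcell} is $H(\rho_r*\mu)(x)$, where $\rho\coloneqq\chi_{-P_1}$ and $\mu$ is extended by zero outside~$\Omega$. Integrating over~$U$ and using \eqref{defoff}, we obtain
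\[
\int_UH(\rho_r*\mu)\,\de x\leq\sigma(V)+2N^2L\,\tau_{e,f}(V).
\]
Let $r\to0$, using Lemma~\ref{lem:conv}, and then let $U$ increase to~$V$. This gives $H[\mu](V)\leq\sigma(V)+2N^2L\,\tau_{e,f}(V)$ for every open $V\subset\Omega$. By outer regularity,
\begin{equation}\label{measureineq}
H[\mu]\leq\sigma+2N^2L\,\tau_{e,f}\qquad\text{as measures on $\Omega$, for every pair }(e,f).
\end{equation}

{\bf Step 3: Choice of the bases.} Let $\theta\coloneqq\cL^N+|\mu|+\sigma$ on~$\Omega$, and write
\[
H[\mu]=p\,\theta,\qquad\sigma=q\,\theta,\qquad Dg=M\,\theta.
\]
None of these objects depends on $(e,f)$. For each pair $(e,f)$, inequality \eqref{measureineq} says that
\begin{equation}\label{pointwise}
p(x)\leq q(x)+2N^2L\sum_{m\neq i}|f_m\cdot M(x)e_i|
\end{equation}
for $\theta$-a.e.\ $x$. Discard the exceptional sets of a countable dense family of pairs in $O(N)\times O(d)$. At every remaining point~$x$, \eqref{pointwise} holds for all pairs, because its right-hand side is continuous in $(e,f)$. The singular value decomposition of $M(x)$ provides a pair with $f_m\cdot M(x)e_i=0$ whenever $m\neq i$. Hence $p\leq q$ holds $\theta$-a.e., that is, $H[\mu]\leq\sigma$.
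\end{proof}

\begin{remark}
The rate in \eqref{W3} plays no role: the proof uses only that $W(A)-W^\infty(A)=o(|A|)$ as $|A|\to\infty$. The existence of sequences satisfying \eqref{conv}, which is the subject of \cite[Theorem~2.3]{KKMZ}, was not assumed; it follows from the proof of the upper bound.
\end{remark}

\end{document}
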